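\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\oo}{\omega^\omega}
\newcommand{\MAc}{\mathrm{MA(countable)}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\ot}{ot}

\begin{document}

\title{Two ordinal ultrafilters from one recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Laflamme's theorem that, under CH or MA, there
is an $\oo$-ultrafilter with only a Ramsey ultrafilter below it in the
Rudin-Keisler ordering, and another with only $\oo$-ultrafilters below it.
Martin's Axiom for countable partial orders suffices.
\end{abstract}

\maketitle

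\section{Introduction}

An ultrafilter can be measured by the ultrafilters onto which it maps or,
following Baumgartner \cite{Bau}, by the order types of the images of its
members in $\omega_1$. Laflamme \cite{Laf} separated these two measures by
constructing two $\oo$-ultrafilters with very different Rudin-Keisler
predecessors. Ordinal ultrafilters have since been studied further, for
example by Starosolski \cite{St1,St2}, but we know of no other proof of
Laflamme's result. We obtain both examples from one recursion on ideals,
in which the limit steps are plain unions and the successor steps use only
the Baire category method.

We first fix notation. The order type of a set $X$ of ordinals is
$\ot(X)$, and its image under a function $f$ is $f''X$. The {\em fibers} of
$f:A\to B$ are the sets $f^{-1}\{b\}$ for $b\in B$. The powers $\omega^n$
and $\oo$ are ordinals, whereas ${}^n\omega$ is the set of $n$-tuples of
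natural numbers. An {\em ideal} on a set is a nonempty family of subsets
which is closed under subsets and finite unions and omits the whole set.

Ultrafilters live on countably infinite sets, any of which may be identified
with $\omega$. The {\em RK-predecessors} of $\CU$ are the nonprincipal
ultrafilters of the form
\[ f(\CU)=\{A\subseteq\omega : f^{-1}A\in\CU\}. \]
If $f$ is one-to-one on a member of $\CU$, then $f(\CU)$ is isomorphic to
$\CU$. A nonprincipal ultrafilter is {\em Ramsey} if and only if every
function into $\omega$ is constant or one-to-one on one of its members
\cite{Boo}.

\begin{defn}
An ultrafilter $\CU$ is an $\alpha$-ultrafilter if $\alpha$ is least with the
following property: each function $h$ into $\omega_1$ satisfies
$\ot(h''X)\le\alpha$ for some $X\in\CU$.
\end{defn}

Our hypothesis is $\MAc$: in a countable partial order, any fewer than
$\cont=2^{\aleph_0}$ dense sets are met by a filter. It follows from CH and
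from MA. It is equivalent to $\mathrm{cov}(\mathcal M)=\cont$, that is, to
the statement that the Baire space is not a union of fewer than $\cont$
meager sets.

\section{Ideals of finite dimension}

Call $A\subseteq{}^n\omega$ {\em large} if
\[ (\exists^\infty k_1)\cdots(\exists^\infty k_n)\quad
   \langle k_1,\dots,k_n\rangle\in A, \]
where $\exists^\infty$ means ``for infinitely many''; for $n=0$ this says that
$A$ is nonempty. These are the positive sets of the iterated Fr\'echet
filters \cite{Kat}, which are also the basic tool of \cite{St1,St2}.

If a finite union is large, so is one of its terms. Moreover $A$ is large
exactly when its lexicographic order type is $\omega^n$. This follows by
induction, because an $\omega$-sequence of ordinals $\le\omega^n$ has sum
$\omega^{n+1}$ exactly when infinitely many of them equal $\omega^n$. In
particular, a finite union of sets of ordinals of type $<\omega^n$ has type
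$<\omega^n$.

We build our ultrafilters on the countable set $\Omega=\oo$.

\begin{defn}
Let $I$ be an ideal on $\Omega$.
\begin{enumerate}
\item An {\bf $n$-cube} for $I$ in $X$ is a map $t:{}^n\omega\to X$ such that
$t''A\notin I$ for every large $A$.
\item $I$ has {\bf dimension at most $n$} if there is an $n$-cube for $I$ in
every $X\notin I$.
\item An {\bf approximation} is a nonempty family $\CD$ of fewer than $\cont$
ideals of finite dimension, upward directed under inclusion. The members of
the ideal $\bigcup\CD$ are called {\bf null}, and the other subsets of
$\Omega$ {\bf positive}.
\end{enumerate}
\end{defn}

For example,
\[ J_n=\{X\subseteq\Omega:\ot(X)<\omega^n\} \]
has dimension at most $n$, since an order preserving map on ${}^n\omega$ is a
cube for it. We shall enlarge ideals in two ways.

\begin{lem}\label{ops}
Let $I$ have dimension at most $n$.
\begin{enumerate}
\item If $Y\notin I$, then $I|Y=\{X:X\cap Y\in I\}$ is an ideal extending
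$I$, of dimension at most $n$.
\item If no fiber of $g:\Omega\to\Omega$ belongs to $I$, and $m<\omega$, then
\[ I^{g,m}=\bigl\{X:\ot\{\xi:X\cap g^{-1}\{\xi\}\notin I\}<\omega^m\bigr\} \]
is an ideal extending $I$, of dimension at most $m+n$.
\end{enumerate}
\end{lem}

\begin{proof}
Both families are clearly ideals extending $I$. For (1), a cube for $I$ in
$X\cap Y$ is a cube for $I|Y$ in $X$.

For (2), let $X\notin I^{g,m}$. Choose ordinals $\xi_\sigma$, strictly
increasing with $\sigma\in{}^m\omega$, and $n$-cubes $t_\sigma$ for $I$ in
$X\cap g^{-1}\{\xi_\sigma\}$. Put $t(\sigma\cat\tau)=t_\sigma(\tau)$. If
$A\subseteq{}^{m+n}\omega$ is large, then the $\sigma$ for which
$\{\tau:\sigma\cat\tau\in A\}$ is large form a set of type $\omega^m$. For
each of them $(t''A)\cap g^{-1}\{\xi_\sigma\}\notin I$, so
$t''A\notin I^{g,m}$.
\end{proof}

The upper bound $\oo$ for both ultrafilters comes from the next proposition.

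\begin{prop}\label{upper}
Assume $\MAc$. For every approximation $\CD$ and every $h:\Omega\to\omega_1$
there is a positive set $Y$ with $\ot(h''Y)\le\oo$.
\end{prop}

The proof uses a generic form of the Milner-Rado decomposition \cite{MR}.
The pieces are obtained by counting steps, in the manner of Todorcevic's
walks on ordinals \cite{Tod}.

\begin{lem}\label{levels}
Assume $\MAc$. Let $\delta$ be a countable limit ordinal and $S$ a family of
fewer than $\cont$ maps $s:{}^n\omega\to\delta$, where $n$ may depend on $s$.
There is a partition $\langle W_m:m<\omega\rangle$ of $\delta+1$ with
$\ot(W_m)\le\omega^m$ such that, for each $s\in S$, some $s^{-1}W_m$ is large.
\end{lem}

\begin{proof}
List $\delta+1$ in an $\omega$-sequence without repetitions, starting with
$\delta$. For $\xi<\delta$ let $p(\xi)$ be the least ordinal greater than
$\xi$ that is listed before $\xi$. Iterating $p$ always leads to $\delta$;
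let $W_m$ consist of the ordinals for which this takes exactly $m$ steps.

Any list gives the required order types. Indeed,
\[ (*)\qquad \text{if $\xi<\eta<p(\xi)$, then $\eta$ is listed after $\xi$,
and hence $p(\eta)\le p(\xi)$.} \]
Thus each fiber of $p$ is listed in increasing order and has type at most
$\omega$. Also $p:W_{m+1}\to W_m$ is nondecreasing. To see this, let
$\xi<\eta$ lie in $W_{m+1}$; we may assume $\eta<p(\xi)$. By $(*)$ the
iterates of $\eta$ cannot jump over $p(\xi)$, so one of them equals $p(\xi)$,
and the only one in $W_m$ is $p(\eta)$. Hence
$\ot(W_{m+1})\le\omega\cdot\ot(W_m)$, and so $\ot(W_m)\le\omega^m$.

It remains to choose the list. Extend each $s\in S$ to shorter tuples by
downward recursion: pick a constant or strictly increasing subsequence of
$\langle s(\sigma\cat k):k<\omega\rangle$, and let $s(\sigma)\le\delta$ be its
supremum. We arrange that, for every $s$ and every such $\sigma$,
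\[ (**)\qquad (\exists^\infty k)\quad s(\sigma\cat k)=s(\sigma)
   \ \text{ or }\ p(s(\sigma\cat k))=s(\sigma). \]
Only the strictly increasing case needs attention. Given a finite list,
append $s(\sigma)$ if it is missing. Then append a term $s(\sigma\cat k)$ of
the subsequence, with $k$ as large as we please, that exceeds all listed
ordinals below $s(\sigma)$. This makes $p(s(\sigma\cat k))=s(\sigma)$. So
fewer than $\cont$ dense sets of finite lists ensure that $(**)$ holds and
that every ordinal $\le\delta$ is listed, and $\MAc$ provides the list.

Finally let $s\in S$ be defined on ${}^n\omega$, with $s(\emptyset)\in W_j$.
By $(**)$ a large subset of ${}^n\omega$ is sent into
$W_j\cup\dots\cup W_{j+n}$, so one of these sets has a large preimage.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\delta$ be least such that $h^{-1}[0,\delta)$ is positive. If
$\delta=\beta+1$, take $Y=h^{-1}\{\beta\}$. Otherwise let $\delta_k$ increase
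to $\delta$. We glue together tails, as in \cite[Theorem 4.2]{Bau}.

Each $h^{-1}[\delta_k,\delta)$ is positive, so for each $I\in\CD$ there is a
cube $t_{I,k}$ for $I$ in it. Apply Lemma \ref{levels} to the maps
$h\circ t_{I,k}$. For all $I$ and $k$ there is then an $m$ with
\[ h^{-1}\bigl(W_m\cap[\delta_k,\delta)\bigr)\notin I. \]
By $\MAc$ for finite sequences of integers, there is
$\varphi:\omega\to\omega$ such that, for each $I$, this holds for some $k$
with $m=\varphi(k)$. Put
\[ W=\bigcup_k\bigl(W_{\varphi(k)}\cap[\delta_k,\delta)\bigr). \]
Then $Y=h^{-1}W$ is positive. Each $W\cap\delta_k$ is covered by finitely
many $W_m$, so has type less than $\oo$. Therefore $\ot(W)\le\oo$.
\end{proof}

\section{The two $\oo$-ultrafilters}

The following are Theorems 3.3 and 3.4 of \cite{Laf}, with $\MAc$ in place of
CH or MA.

\begin{theorem}\label{one}
Assume $\MAc$. Some $\oo$-ultrafilter has, up to isomorphism, exactly one
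RK-predecessor besides itself, and this predecessor is Ramsey.
\end{theorem}

\begin{theorem}\label{all}
Assume $\MAc$. There is an $\oo$-ultrafilter $\CU$ such that every
RK-predecessor of $\CU$ is an $\oo$-ultrafilter.
\end{theorem}

Laflamme uses a different countably closed forcing for each theorem and
leaves the passage to CH or MA to the reader. For the second theorem his
conditions carry transfinite sequences of equivalence relations. These have
to be fused at limits, and every function has to be canonized against them,
so that each predecessor is again generic. We keep his idea of adding ever
coarser partitions while examining only finitely many at a time. But we need
no fusion, and Theorem \ref{all} needs no canonization.

Here is the recursion for both theorems. Enumerate all $h:\Omega\to\omega_1$
and all $f:\Omega\to\omega$ as $h_\alpha$ and $f_\alpha$ for $\alpha<\cont$.
To {\em adjoin} a positive set $Y$ to an approximation $\CD$ is to add the
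ideals $I|Y$ for $I\in\CD$. By Lemma \ref{ops}(1) the result is an
approximation, and in it $\Omega\setminus Y$ is null. Start with
$\{J_n:n<\omega\}$, take unions at limits, and at stage $\alpha$ proceed as
follows.
\begin{enumerate}
\item[(a)] Adjoin a set $Y$ with $\ot(h_\alpha''Y)\le\oo$, using Proposition
\ref{upper}.
\item[(b)] If some fiber of $f_\alpha$ is now positive, adjoin one such fiber.
\item[(c)] Otherwise, enlarge the approximation as prescribed below for the
theorem at hand.
\end{enumerate}
Each step adds at most countably many ideals for each old one. So at stage
$\alpha$ we have a directed family of at most $|\alpha|+\aleph_0<\cont$ ideals,
and the recursion can continue.

Let $\CU$ be the filter of sets whose complements eventually become null. If
$f_\alpha$ is a characteristic function then (b) applies, so $\CU$ is an
ultrafilter. It is disjoint from every ideal used. In particular all its
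members have type $\oo$, and together with (a) this shows that
{\em $\CU$ is an $\oo$-ultrafilter}. It remains to specify (c).

\bigskip

\noindent{\bf Proof of Theorem \ref{one}.}
Here (c) will also just adjoin a set. Since $(I|X)|Y=I|(X\cap Y)$, every ideal
used will have the form $J_n|X$. Let $\pi(\xi)$ be the least $i$ with
$\xi<\omega^i$. The alternatives in the next lemma are those of
\cite[Lemma 3.8]{Laf}.

\begin{lem}\label{canon}
Let $\CD$ be an approximation which contains every $J_n$ and consists of
ideals of the form $J_n|X$. If all fibers of $f:\Omega\to\omega$ are null,
there is a positive set $Y$ on which either $f$ is one-to-one, or
$f=c\circ\pi$ for a one-to-one partial function $c$.
\end{lem}

\begin{proof}
Consider the {\em cells} $C_{ij}=\pi^{-1}\{i\}\cap f^{-1}\{j\}$.

Suppose first that no ideal of $\CD$ contains all the cells. Given $I\in\CD$
and $k<\omega$, some $I'\supseteq I$ in $\CD$ contains the first $k$ fibers
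of both $\pi$ and $f$, and a cell $C_{ij}\notin I'$ has $i,j\ge k$. So among
the finite one-to-one partial functions on $\omega$, those containing a pair
$\langle i,j\rangle$ with $C_{ij}\notin I$ are dense. By $\MAc$ there is a
one-to-one partial function $c$ containing such a pair for every $I\in\CD$.
Take $Y=\bigcup\{C_{ij}:c(i)=j\}$.

Now suppose that $J_m|Z\in\CD$ contains all the cells. For each $J_n|X\in\CD$
the set $X\cap Z$ has null complement, and hence type $\oo$. Cut its initial
segment of type $\omega^m\cdot\omega^n$ into $\omega^n$ consecutive blocks of
type $\omega^m$. A block is not in $J_m|Z$, so it meets infinitely many cells.
As $\pi$ is bounded on the block, $f$ takes infinitely many values there. So
among the finite sets on which $f$ is one-to-one, those meeting a given block
are dense. There are fewer than $\cont$ blocks altogether, so by $\MAc$ some
set $Y$ on which $f$ is one-to-one meets them all. Then
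$\ot(X\cap Y)\ge\omega^n$ for each $J_n|X\in\CD$, and $Y$ is positive.
\end{proof}

In step (c), adjoin the set that this lemma gives for $f_\alpha$. Then every
$f(\CU)$ is principal, or isomorphic to $\CU$, or isomorphic to $\pi(\CU)$.

The map $\pi$ is neither constant nor one-to-one on any set of type $\oo$.
Hence $\pi(\CU)$ is nonprincipal and $\CU$ is not Ramsey. For any
$e:\omega\to\omega$, the function $e\circ\pi$ cannot be one-to-one on a member
of $\CU$. So on some $Y\in\CU$ it is constant or equals $c\circ\pi$ with $c$
one-to-one, and then $e$ is constant or one-to-one on $\pi''Y\in\pi(\CU)$.
Thus $\pi(\CU)$ is Ramsey. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{all}.}
This time (c) will give $f_\alpha(\CU)$ its own witness for the lower bound.
We use the fact that definable ideals are far from maximal. The use of
definable approximations to keep P-points from lying below an ultrafilter
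goes back to Mathias \cite{Mat}.

\begin{lem}\label{split}
Let $\CD$ be an approximation. If all fibers of $f:\Omega\to\omega$ are null,
there is $c:\omega\to\Omega$ such that all fibers of
$c\circ f:\Omega\to\Omega$ are positive.
\end{lem}

\begin{proof}
Fix $I\in\CD$. For each $k$ choose a cube $t_k$ for $I$ in the positive set
$f^{-1}[k,\omega)$, and let
\[ M_I=\{A\subseteq\omega:(f\circ t_k)^{-1}A
   \text{ is large for only finitely many }k\}. \]
If $A\notin M_I$, then $f^{-1}A\notin I$. Now $M_I$ is a Borel ideal on
$\omega$ containing the finite sets. A Borel subset of $\mathcal P(\omega)$
invariant under finite changes is meager or comeager \cite[8.47]{Kec}. The
homeomorphism $A\mapsto\omega\setminus A$ carries $M_I$ to a set disjoint from
it, so $M_I$ is meager.

Give $\Omega$ the discrete topology. For each $\xi\in\Omega$ the map
$c\mapsto c^{-1}\{\xi\}$ from ${}^\omega\Omega$ to $\mathcal P(\omega)$ is
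continuous and open, so $\{c:c^{-1}\{\xi\}\in M_I\}$ is meager. By $\MAc$ some
$c$ avoids these sets for all $I\in\CD$ and $\xi\in\Omega$, and this $c$ is as
required.
\end{proof}

In step (c), take such a $c$ for $f_\alpha$, put $g=c\circ f_\alpha$, and add
the ideals $I^{g,m}$ for $I\in\CD$ and $m<\omega$. These increase with $I$ and
with $m$, so by Lemma \ref{ops}(2) we again have an approximation.

Let $\CV=f_\alpha(\CU)$ be nonprincipal. Then (c), not (b), was used at stage
$\alpha$. For $A\in\CV$ the set $f_\alpha^{-1}A$ belongs to $\CU$, hence to
none of the ideals $I^{g,m}$. Its image under $g$ is contained in $c''A$, so
$\ot(c''A)\ge\omega^m$ for every $m$. Thus $\ot(c''A)=\oo$ for all $A\in\CV$.

On the other hand, given $h:\omega\to\omega_1$, step (a) provides $Y\in\CU$
with $\ot((h\circ f_\alpha)''Y)\le\oo$. Then $A=f_\alpha''Y$ belongs to $\CV$
and $\ot(h''A)\le\oo$. So $\CV$ is an $\oo$-ultrafilter. \qed

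\section{Conclusion}

The two ultrafilters differ only in step (c), and the bound $\oo$ depends only
on the ideals having finite dimension. Some hypothesis is needed for Theorem
\ref{one}, since its conclusion provides a Ramsey ultrafilter. Baumgartner
\cite[Theorem 4.2]{Bau} obtains $\oo$-ultrafilters from a single P-point, which
suggests a question that our method does not answer.

\medskip

\noindent{\bf Problem:} Does the conclusion of Theorem \ref{one} follow from
the mere existence of a Ramsey ultrafilter?

\end{document}
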